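\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ali}{{\alpha^{-1}}}
\newcommand{\bei}{{\beta^{-1}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Hopf group-coalgebras and finite $2$-types]{Hopf group-coalgebras, flat bundles,\\ and finite homotopy $2$-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

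\begin{abstract}
Let $\pi$ be any group. We prove that, in characteristic $0$, the Hennings-like and Kuperberg-like invariants of flat $\pi$-bundles over closed $3$-manifolds vanish unless the holonomy lies in a certain subgroup of $\pi$, and that on this subgroup they factor through a homotopy $2$-type with finite homotopy groups. Each of them therefore takes finitely many values on a given manifold. For the Hennings-like invariants no semisimplicity is assumed.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

Hopf $\pi$-coalgebras were defined by Turaev \cite{Tu} as an algebraic source of invariants of flat $\pi$-bundles. Their integrals and traces were constructed by Virelizier \cite{Vi1}, who used them to define two invariants of pairs $(M,\rho)$, where $M$ is a closed connected oriented $3$-manifold and $\rho:\pi_1(M)\to\pi$ is a homomorphism. The Hennings-like invariant $\tau_H$ comes from a unimodular ribbon Hopf $\pi$-coalgebra (see \cite{Vi2} and \cite[Appendix 7]{Tu}), and the Kuperberg-like invariant $K_H$ from an involutory one \cite{Vi3}. In both cases the components $H_\al$ are finite dimensional, while $\pi$ is arbitrary.

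The basic question about these invariants is how much of $\rho$ they can see. It is most interesting when $\pi$ is infinite: for $\pi=\mathrm{PSL}_2(\CC)$, one would like quantum invariants which are sensitive to hyperbolic geometry. There is no shortage of algebraic input, because when $H_1$ is not semisimple the algebras $H_\al$ can vary in continuous families. In this paper we answer the question for all $\pi$ and all $H$ at once, over an algebraically closed field of characteristic $0$.

\begin{maintheorem}
Let $I_H$ be one of the invariants $\tau_H$, $K_H$. There are a subgroup $\pi_H$ of $\pi$ and a crossed module $\partial:E\to\pi_H$ with finite kernel and finite cokernel, both depending only on $H$, such that for every $M$:
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}
\item $I_H(M,\rho)=0$ unless $\rho$ takes its values in $\pi_H$;
\item if $\rho$ takes its values in $\pi_H$, then $I_H(M,\rho)$ depends only on the pointed homotopy class of the induced map from $M$ to the classifying space of $\partial$.
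\end{enumerate}
\end{maintheorem}

The homotopy groups of this classifying space are the finite groups $\pi_1=\coker\partial$ and $\pi_2=\ker\partial$. The subgroup $\pi_H$ is the set of those $\al$ for which $H_\al$ has a module of non-zero quantum dimension, and $E$ is a group of characters of the algebras $H_\al$.

It follows that there is a constant $C$, depending only on $H$, such that $I_H(M,\cdot)$ takes at most $C^g$ non-zero values when $M$ has Heegaard genus $g$. If $\pi$ is a complex simple Lie group and no $H_\al$ is zero, then either $I_H$ vanishes whenever the holonomy is not central, or $I_H$ depends only on the underlying topological bundle. So no choice of $H$ gives an invariant which sees the volume or the Chern--Simons invariant of a flat connection. The $2$-type cannot be replaced by a finite quotient group (Example~\ref{ex:lifts}).

The algebraic core of the proof is a rigidity theorem: the components $H_\al$ with $\al\in\pi_H$ fall into finitely many isomorphism classes of $H_1$-comodule algebras. We deduce it from a tangent space computation, by the method of Richardson \cite{Ri} which also underlies the finiteness theorems of \c{S}tefan \cite{St} and Ocneanu (see \cite{ENO1}). Those theorems require semisimplicity. In its place we use the quantum trace of one module, which is allowed to move with the algebra. A related rigidity theorem, for separable algebras with a fixed underlying object, is proved in \cite{AGP}.

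Parts of the Main Theorem have antecedents. When $H_1$ is semisimple, which includes the case of $K_H$, the finiteness is to be expected from the theory of graded extensions of fusion categories \cite{ENO2}. That theory leads to a $3$-type with an infinite third homotopy group, whereas here a $2$-type suffices. Our main contribution is the non-semisimple case. There, vanishing at generic holonomy is familiar for unrolled quantum groups, and it motivated the renormalized invariants of \cite{CGP,GHP}. For $\pi=1$, a vanishing theorem of another kind is due to Ohtsuki \cite{Oh}. Invariants of maps to $2$-types are constructed directly, from Hopf algebraic data graded by a crossed module, in \cite{SV}.

The theorem is a limitation on these two constructions, and it produces no new invariant. It does not apply to renormalized invariants such as those of \cite{BB,CGP,GHP}; it shows that a departure of this kind from the original constructions is unavoidable. We do not treat positive characteristic.

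Section~\ref{s:basic} fixes the notation. Section~\ref{s:finite} contains the rigidity theorem, and Section~\ref{s:crossed} the facts about crossed modules that we need. The Main Theorem is proved for $K_H$ in Section~\ref{s:kup} and for $\tau_H$ in Section~\ref{s:hen}. Its consequences are drawn in Section~\ref{s:app}.

\section{Basic definitions}\label{s:basic}

We fix a group $\pi$ and an algebraically closed field $\kk$ of characteristic $0$. Modules are finite dimensional left modules. All $3$-manifolds are closed, connected, oriented and pointed.

\subsection{Hopf $\pi$-coalgebras}
We follow \cite{Vi1}. A Hopf $\pi$-coalgebra $H$ consists of algebras $H_\al$ $(\al\in\pi)$, coassociative algebra maps $\Delta_{\al,\be}:H_{\al\be}\to H_\al\ot H_\be$, a counit $\epsilon:H_1\to\kk$, and an antipode $S_\al:H_\al\to H_\ali$. We write $\Delta_{\al,\be}(h)=h_{(1,\al)}\ot h_{(2,\be)}$ and usually omit the index of $S$. The antipode axiom reads
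$$S(h_{(1,\ali)})h_{(2,\al)}=\epsilon(h)1_\al=h_{(1,\al)}S(h_{(2,\ali)})\qquad(h\in H_1).$$
The antipode reverses products and coproducts. \emph{We always assume that every $H_\al$ is finite dimensional.} The \emph{support} $\{\al\mid H_\al\ne0\}$ is a subgroup of $\pi$.

The map $\Delta_{\al,1}$ makes $H_\al$ a right $H_1$-comodule algebra. The next lemma is standard Hopf--Galois theory.

\begin{lemma}\label{l:galois}
Suppose that $H_\al\neq0$. Then
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}
\item if $x\in H_\al$ and $\Delta_{\al,1}(x)=x\ot1_1$, then $x\in\kk1_\al$;
\item $H_\al\cong H_1$ as right $H_1$-comodules;
\item $\Delta_{\ali,\al}$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
In Part (a) we have $x_{(1,\al)}\ot x_{(2,\ali)}\ot x_{(3,\al)}=x\ot1\ot1$. Apply $S$ to the middle factor and multiply the first two factors. This gives $1\ot x=x\ot1$, so $x$ is a scalar.

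The map $H_\al\ot H_\al\to H_\al\ot H_1$, $x\ot y\mapsto xy_{(1,\al)}\ot y_{(2,1)}$, has the inverse $x\ot h\mapsto xS(h_{(1,\ali)})\ot h_{(2,\al)}$. Part (c) follows by taking $x=1$ in the inverse. The map is colinear for the coactions on the second factors, so Part (b) follows from the Krull--Schmidt theorem.
\end{proof}

\subsection{Characters}
A \emph{character} of $H$ of degree $\al$ is an algebra map $\chi:H_\al\to\kk$. We write $\partial\chi=\al$, and we also regard $\chi$ as a one-dimensional module. The characters form a group $\Ch(H)$, with product $\chi\chi'=(\chi\ot\chi')\Delta_{\partial\chi,\partial\chi'}$, unit $\epsilon$ and inverse $\chi S$. They are the grouplike elements of the dual Hopf algebra $H^*=\bigoplus_\al H_\al^*$. The map $\partial:\Ch(H)\to\pi$ is a homomorphism whose kernel has at most $\dim H_1$ elements.

\begin{lemma}\label{l:char}
If $H_\al$ and $H_\be$ are non-zero and isomorphic as right $H_1$-comodule algebras, then $\al\bei\in\partial\Ch(H)$.
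\end{lemma}
\begin{proof}
Let $f:H_\al\to H_\be$ be an isomorphism. For $h\in H_{\al\bei}$, put $\chi(h)=f(h_{(1,\al)})S(h_{(2,\bei)})\in H_\be$. Then
$$\Delta_{\be,1}(\chi(h))=f(h_{(1,\al)})S(h_{(4,\bei)})\ot h_{(2,1)}S(h_{(3,1)})=\chi(h)\ot1,$$
so $\chi(h)$ is a scalar by Lemma~\ref{l:galois}(a). Therefore $\chi(hh')=f(h_{(1,\al)})\chi(h')S(h_{(2,\bei)})=\chi(h)\chi(h')$. Also $\chi(1)=1$.
\end{proof}

\subsection{Quantum dimensions}
We call $H$ \emph{spherical} if it is equipped with invertible elements $G_\al\in H_\al$ such that
$$\Delta_{\al,\be}(G_{\al\be})=G_\al\ot G_\be,\qquad S^2(x)=G_\al xG_\al^{-1},\qquad \Tr_V(G_\al)=\Tr_V(G_\al^{-1})$$
for all $x\in H_\al$ and all $H_\al$-modules $V$. The \emph{quantum dimension} of $V$ is then $\dim_qV=\Tr_V(G_\al)$. It is additive on exact sequences, multiplicative on tensor products, and invariant under duality. Hence
$$\pi_H=\{\al\in\pi\mid \dim_qV\ne0\text{ for some $H_\al$-module }V\}$$
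is a subgroup of $\pi$, and $V$ may be taken simple in this definition. A character has quantum dimension $\pm1$, so $\partial\Ch(H)\subset\pi_H$.

If $H$ is \emph{involutory}, that is $S^2=\id$, we take $G_\al=1_\al$. Then $\pi_H$ is the support of $H$.

\subsection{Ribbon Hopf $\pi$-coalgebras}\label{ss:ribbon}
Let $H$ be ribbon, with crossing $\varphi$, $R$-matrix $R$ and twist $\theta$; see \cite[\S6]{Vi1}. We express the axioms in terms of modules, as in \cite{Tu}.

For an $H_\be$-module $W$, let ${}^\al W$ be the space $W$ on which $H_{\al\be\ali}$ acts through $\varphi_\ali$. A module map $f$ gives a module map ${}^\al f$, equal to $f$ as a linear map. For an $H_\al$-module $V$, we have natural isomorphisms of modules
$$c_{V,W}:V\ot W\to{}^\al W\ot V,\qquad \theta_V:V\to{}^\al V.$$
The first is the action of $R_{\al,\be}$ followed by the flip, and the second is the action of $\theta_\al$. Both are preserved by the functors ${}^\ga(\cdot)$, and
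\begin{equation}\label{e:hex}
\begin{split}
c_{U\ot V,W}&=(c_{U,{}^\al W}\ot\id_V)(\id_U\ot c_{V,W}),\\
c_{U,V\ot W}&=(\id\ot c_{U,W})(c_{U,V}\ot\id_W).
\end{split}
\end{equation}
Moreover, as linear maps,
\begin{equation}\label{e:twist}
\theta_{V\ot W}=(\theta_V\ot\theta_W)\,c_{{}^\al W,V}\,c_{V,W}.
\end{equation}

Write $R_{\al,\ali}=a\ot b$ and $R_{\al,\al}=a'\ot b'$, with summation understood. Put $u_\al=S(\varphi_\al(b))a$ and $G_\al=\theta_\al u_\al$. By \cite[\S6]{Vi1}, the family $G$ is $\pi$-grouplike, is invariant under $\varphi$, and implements $S^2$. We also have $\varphi_\al(x)=\theta_\al^{-1}x\theta_\al$ for $x\in H_\al$, and
\begin{equation}\label{e:drinfeld}
u_\al^{-1}=b'S^2(a'),\qquad S(u_\ali)=aS(b),\qquad (S^2\ot S^2)(R_{\al,\be})=R_{\al,\be}.
\end{equation}
It follows that $G_\al=S(b)\theta_\al a$ and $G_\al^{-1}=S(G_\ali)=aS(b)\theta_\al$. These two elements have the same trace on every module. Thus $H$ is spherical. Since $G$ is invariant under $\varphi$, the subgroup $\pi_H$ is normal in $\pi$.

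\section{Rigidity of the components}\label{s:finite}

In this section $H$ is a spherical Hopf $\pi$-coalgebra. We show that a component which has a module of non-zero quantum dimension cannot be deformed together with this module.

\begin{theorem}\label{t:finite}
The right $H_1$-comodule algebras $H_\al$, $\al\in\pi_H$, fall into finitely many isomorphism classes. The subgroup $\partial\Ch(H)$ has finite index in $\pi_H$.
\end{theorem}

We begin with the infinitesimal statement. The space $H_\al\ot H_\al$ carries the diagonal coaction of $H_1$.

\begin{lemma}\label{l:tangent}
Let $r:H_\al\to\End(V)$ be a representation with $\dim_qV\ne0$. Let $\mu:H_\al\ot H_\al\to H_\al$ be colinear and $r':H_\al\to\End(V)$ be linear. Assume that
\begin{equation}\label{e:tangent}
r(\mu(x,y))=r'(x)r(y)+r(x)r'(y)-r'(xy)\qquad(x,y\in H_\al).
\end{equation}
Then there is a colinear map $f:H_\al\to H_\al$ with $\mu(x,y)=f(x)y+xf(y)-f(xy)$.
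\end{lemma}
\begin{proof}
For $h,k\in H_1$, put
$$\sigma(h,k)=\mu(h_{(1,\al)},k_{(1,\al)})\,S(k_{(2,\ali)})\,S(h_{(2,\ali)})\in H_\al.$$
Since $\mu$ is colinear, $\Delta_{\al,1}(\sigma(h,k))$ equals
$$\mu(h_{(1,\al)},k_{(1,\al)})S(k_{(4,\ali)})S(h_{(4,\ali)})\ot h_{(2,1)}k_{(2,1)}S(k_{(3,1)})S(h_{(3,1)}),$$
which is $\sigma(h,k)\ot1$. By Lemma~\ref{l:galois}(a), we may regard $\sigma(h,k)$ as a scalar. The antipode axiom gives
\begin{equation}\label{e:mu}
\mu(x,y)=\sigma(x_{(1,1)},y_{(1,1)})\,x_{(2,\al)}y_{(2,\al)}.
\end{equation}

For $h\in H_1$ and $T\in\End(V)$, set
$$s(h)=r'(h_{(1,\al)})\,r(Sh_{(2,\ali)}),\qquad h\triangleright T=r(h_{(1,\al)})\,T\,r(Sh_{(2,\ali)}).$$
Applying $r$ to the definition of $\sigma$ and using \eqref{e:tangent}, we obtain
\begin{equation}\label{e:sigma}
\sigma(h,k)\id_V=s(h)\epsilon(k)+h\triangleright s(k)-s(hk).
\end{equation}
Consider the form $t(T)=\Tr(r(G_\al)T)/\dim_qV$. It satisfies $t(\id_V)=1$. It also satisfies $t(h\triangleright T)=\epsilon(h)t(T)$, because
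$$S(h_{(2,\ali)})G_\al h_{(1,\al)}=S\bigl(S(h_{(1,\al)})h_{(2,\ali)}\bigr)G_\al=\epsilon(h)G_\al.$$
With $p=t\circ s$, Equation \eqref{e:sigma} therefore gives
$$\sigma(h,k)=p(h)\epsilon(k)+\epsilon(h)p(k)-p(hk).$$
The map $f(x)=p(x_{(1,1)})x_{(2,\al)}$ is right colinear, and it has the required property by \eqref{e:mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Let $C$ be the right comodule $H_1$, and let $\mathcal M$ be the vector space of colinear maps $C\ot C\to C$. The group $U$ of colinear automorphisms of $C$ is a connected algebraic group, being open in the space of colinear endomorphisms. It acts on $\mathcal M$ by $u\cdot m=u\,m\,(u^{-1}\ot u^{-1})$. The tangent space at $m$ to the orbit $U\cdot m$ consists of the maps $fm-m(f\ot\id)-m(\id\ot f)$ with $f$ colinear.

For each $\al\in\pi_H$, identify the comodule $H_\al$ with $C$ by Lemma~\ref{l:galois}(b). Its product becomes a point $m_\al\in\mathcal M$. We must show that these points lie in finitely many orbits. Choose a simple $H_\al$-module of non-zero quantum dimension, and a basis of it. This gives a linear map $r_\al:C\to\End(\kk^{d})$ for some $d\le\dim H_1$.

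Suppose that infinitely many orbits occur. Then, for some $d$, there is an infinite set $\Sigma$ of points $(m_\al,r_\al)$ of $\mathcal M\times\Hom(C,\End(\kk^d))$ whose first coordinates lie in pairwise distinct orbits. After passing to an infinite subset, we may assume that the Zariski closure $Y$ of $\Sigma$ is irreducible. Every $(m,r)\in Y$ satisfies $r(m(x,y))=r(x)r(y)$. So a tangent vector $(\mu,r')$ to $Y$ at a point $(m_\al,r_\al)\in\Sigma$ satisfies \eqref{e:tangent}. By Lemma~\ref{l:tangent}, $\mu$ is tangent to $U\cdot m_\al$.

Let $X$ be the closure of the image of
$$\Psi:U\times Y\to\mathcal M,\qquad (u,m,r)\mapsto u\cdot m.$$
It is irreducible. Since $\kk$ has characteristic $0$, the differential of $\Psi$ has rank $\dim X$ on a dense open set. As $\Psi$ is $U$-equivariant, there is a dense open subset $Y_0\subset Y$ such that this holds at $(1,y)$ for all $y\in Y_0$. For $y=(m_\al,r_\al)\in\Sigma\cap Y_0$, the image of the differential is the tangent space of $U\cdot m_\al$. Hence $\dim U\cdot m_\al=\dim X$, and this orbit is open in $X$.

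Now $X$ contains at most one open orbit. But $\Sigma\cap Y_0$ is dense in the infinite variety $Y$, so it is infinite. This contradiction proves the first assertion. The second follows from Lemma~\ref{l:char}.
\end{proof}

\begin{example}
The theorem fails if $\pi_H$ is replaced by the support. Let $\pi=(\kk,+)$ and
$$H_t=\kk\langle g,x\rangle/(g^2-1,\ gx+xg,\ x^2-t),$$
with $\Delta(g)=g\ot g$, $\Delta(x)=x\ot1+g\ot x$ and $G_t=g$. Then $H_0$ is Sweedler's Hopf algebra. For $t\ne0$, the algebra $H_t$ is a $2\times2$ matrix algebra in which $g$ has trace $0$. So the support is $\kk$, while $\partial\Ch(H)=\pi_H=\{0\}$.
\end{example}

\section{Crossed modules}\label{s:crossed}

A \emph{crossed module} is a group homomorphism $\partial:E\to P$ with an action of $P$ on $E$ by automorphisms such that
$$\partial({}^\al\chi)=\al\,\partial\chi\,\ali,\qquad {}^{\partial\chi}\chi'=\chi\chi'\chi^{-1}.$$
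We say that it is \emph{homotopy finite} if $\ker\partial$ and $\coker\partial=P/\partial E$ are finite.

Let $\Gamma$ be a group. Two homomorphisms $\rho,\rho':\Gamma\to P$ are \emph{$\partial$-homotopic} if there is a map $\ga\mapsto\chi_\ga$ from $\Gamma$ to $E$ such that
\begin{equation}\label{e:homotopy}
\rho'(\ga)=\partial(\chi_\ga)\,\rho(\ga),\qquad \chi_{\ga\de}=\chi_\ga\;{}^{\rho(\ga)}\chi_\de.
\end{equation}
For $\Gamma=\pi_1(M)$, this holds exactly when the two induced maps from $M$ to the classifying space of $\partial$ are pointed homotopic \cite{BH}. We work only with \eqref{e:homotopy}.

\begin{lemma}\label{l:count}
Let $\partial$ be homotopy finite, and let $\Gamma$ have a presentation with $n$ generators and $m$ relations. Then $\Hom(\Gamma,P)$ is a union of at most $|\coker\partial|^n\,|\ker\partial|^m$ sets, in each of which any two elements are $\partial$-homotopic.
\end{lemma}
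\begin{proof}
Write $\Gamma=\langle x_1,\dots,x_n\mid w_1,\dots,w_m\rangle$, and let $\Phi$ be the free group on the $x_i$. There are at most $|\coker\partial|^n$ homomorphisms $\Gamma\to\coker\partial$. Fix one which has a lift $\rho_0:\Gamma\to P$.

For each lift $\rho$, choose $e_i\in E$ with $\rho(x_i)=\partial(e_i)\rho_0(x_i)$. The assignment $x_i\mapsto(e_i,\rho_0(x_i))$ defines a homomorphism $\Phi\to E\rtimes P$, $w\mapsto(e_w,\rho_0(w))$, and $\rho(w)=\partial(e_w)\rho_0(w)$. In particular $e_{w_j}\in\ker\partial$.

Suppose that two lifts $\rho$ and $\rho'$ give the same elements $e_{w_j}=e'_{w_j}$ for all $j$. Put $\chi_w=e'_we_w^{-1}$. Then $\rho'(w)=\partial(\chi_w)\rho(w)$ and
$$\chi_{vw}=e'_v\,({}^{\rho_0(v)}\chi_w)\,e_v^{-1}=\chi_v\;{}^{\rho(v)}\chi_w.$$
So $w\mapsto(\chi_w,\rho(w))$ is a homomorphism $\Phi\to E\rtimes P$. It kills the $w_j$, hence it descends to $\Gamma$ and gives \eqref{e:homotopy}.
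\end{proof}

\section{The Kuperberg-like invariants}\label{s:kup}

Let $H$ be involutory. The scalar $K_H(M,\rho)$ of \cite{Vi3} is computed from a Heegaard diagram of $M$. The circles of one system correspond to generators $x_i$ of $\Gamma=\pi_1(M)$ and carry the algebras $H_{\rho(x_i)}$. One contracts products, coproducts and antipodes along the diagram, and multiplies by a power of $\dim H_1$. We need two properties, both immediate from this construction:
\begin{itemize}
\item $K_H(M,\rho)=0$ if some $H_{\rho(x_i)}$ is zero;
\item $K_H(M,\rho)$ depends on $H$ and $\rho$ only through the isomorphism class of the Hopf $\Gamma$-coalgebra $\rho^*H=\{H_{\rho(\ga)}\}_{\ga\in\Gamma}$.
\end{itemize}

Let $E$ be the group of those characters of $H$ which commute with $H_1^*$ in the algebra $H^*$.

\begin{lemma}\label{l:kupcrossed}
There is an action of $\pi_H$ on $E$ such that $({}^\be\chi)\,x=x\chi$ for all $x\in H_\be^*$ and $\chi\in E$. It makes $\partial:E\to\pi_H$ a homotopy finite crossed module.
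\end{lemma}
\begin{proof}
We use the Miyashita--Ulbrich action. Let $\be\in\pi_H$. By Lemma~\ref{l:galois}(c), the product $H_\be^*\ot H_\bei^*\to H_1^*$ is onto, so $1=\sum x_iy_i$ with $x_i\in H_\be^*$ and $y_i\in H_\bei^*$. For $z$ in the centralizer of $H_1^*$, put ${}^\be z=\sum x_izy_i$. This is the unique element of $H^*$ such that $({}^\be z)x=xz$ for all $x\in H_\be^*$. By uniqueness, we get an action of $\pi_H$ on the centralizer by algebra automorphisms.

Let $\chi\in E$ and $x\in H_\be^*$. The coproduct of $H^*$ sends $x$ into $H_\be^*\ot H_\be^*$, so
$$\Delta({}^\be\chi)\Delta(x)=\Delta(x)(\chi\ot\chi)=({}^\be\chi\ot{}^\be\chi)\Delta(x).$$
Take $x=x_i$, multiply on the right by $\Delta(y_i)$, and sum. We find that the non-zero element ${}^\be\chi$ is grouplike. So ${}^\be\chi\in E$, and its degree is $\be\,\partial\chi\,\bei$. The second axiom of a crossed module is the case of the defining relation in which $x$ belongs to $E$.

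The group $E$ is the kernel of the action of $\Ch(H)$ on $H_1^*$ by conjugation, which is an action by Hopf algebra automorphisms. Since $\Tr(S_1^2)=\dim H_1\ne0$, the Hopf algebra $H_1^*$ is semisimple \cite{LR}, and so its automorphism group is finite \cite{Ra}. Thus $E$ has finite index in $\Ch(H)$. By Theorem~\ref{t:finite}, $\partial E$ has finite index in $\pi_H$. The kernel of $\partial$ is finite already on $\Ch(H)$.
\end{proof}

\begin{theorem}\label{t:kup}
The invariant $K_H(M,\rho)$ vanishes unless $\rho(\Gamma)\subset\pi_H$. If $\rho,\rho':\Gamma\to\pi_H$ are $\partial$-homotopic, then $K_H(M,\rho)=K_H(M,\rho')$.
\end{theorem}
\begin{proof}
The first assertion holds because $\pi_H$ is the support of $H$. Let $\chi$ be as in \eqref{e:homotopy}. Since $\chi_\ga$ is grouplike, $x\mapsto\chi_\ga x$ is a coalgebra isomorphism $H^*_{\rho(\ga)}\to H^*_{\rho'(\ga)}$. It is the identity for $\ga=1$. For $x\in H^*_{\rho(\ga)}$ and $y\in H^*_{\rho(\de)}$, we have
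$$(\chi_\ga x)(\chi_\de y)=\chi_\ga\,({}^{\rho(\ga)}\chi_\de)\,xy=\chi_{\ga\de}\,xy.$$
The transposed maps are therefore algebra isomorphisms which preserve the comultiplication and the counit, and hence the antipode. So $\rho'^*H\cong\rho^*H$.
\end{proof}

\section{The Hennings-like invariants}\label{s:hen}

In this section $H$ is a unimodular ribbon Hopf $\pi$-coalgebra, and $\lambda=(\lambda_\al)$ is a right $\pi$-integral with $\lambda_1(\theta_1)\ne0$ and $\lambda_1(\theta_1^{-1})\neq0$. These are the hypotheses under which $\tau_H$ is defined. They imply that the distinguished $\pi$-grouplike element is $G^2$, and that
\begin{equation}\label{e:integral}
\lambda_\al(xy)=\lambda_\al(S^2(y)x),\qquad (\id\ot\lambda_\be)\Delta_{\al,\be}=\lambda_{\al\be}\,G_\al^2;
\end{equation}
see \cite[\S4 and \S7]{Vi1}. In particular $x\mapsto\lambda_\al(G_\al x)$ vanishes on the span $[H_\al,H_\al]$ of the commutators.

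\subsection{The invariant of a pure braid}\label{ss:braid}
Every $3$-manifold $M$ is obtained by surgery on the closure $L$ of a framed pure braid $b$, say on $n$ strands \cite{Li}. We recall the definition of $\tau_H$ for such a presentation. Other orientation conventions do not affect our statements.

Write $b$ as a word in elementary crossings, twists of one strand, and their inverses. Label each arc of the diagram by its Wirtinger meridian, regarded as an element of $\Gamma=\pi_1(M)$. A positive crossing changes a pair of labels $(\ga,\de)$ into $(\ga\de\ga^{-1},\ga)$. The initial labels $x_1,\dots,x_n$ generate $\Gamma$.

Given $\rho:\Gamma\to\pi$, put $\al_i=\rho(x_i)$ and color the initial arcs by $H_{\al_i}$-modules $V_i$. Assign to the crossings and twists the maps $c$ and $\theta$ of \S\ref{ss:ribbon}, or their inverses. Each time a strand passes under an arc labelled $\ga$, or is twisted while labelled $\ga$, its color is changed by the functor ${}^{\rho(\ga)^{\pm1}}(\cdot)$. Thus the $i$th strand ends with the color ${}^{\rho(\ell_i)}V_i$, where $\ell_i\in\Gamma$ is the ordered product of these elements $\ga^{\pm1}$. Up to inversion, $\ell_i$ is the framing longitude of the $i$th component of $L$. It bounds a disc in $M$, so
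\begin{equation}\label{e:long}
\ell_i=1\quad\text{in }\Gamma.
\end{equation}

The composite is therefore an endomorphism $b_\rho(V_1,\dots,V_n)$ of the $H_{\al_1\cdots\al_n}$-module $V_1\ot\dots\ot V_n$. It is the action of an element $v(b,\rho)\in H_{\al_1}\ot\dots\ot H_{\al_n}$ which does not depend on the $V_i$. Closing the $i$th strand contributes $G_{\al_i}^{-1}$, and the result is evaluated with the $\pi$-trace $\lambda_{\al_i}(G_{\al_i}\,\cdot\,)$. So
\begin{equation}\label{e:tau}
\tau_H(M,\rho)=N_L\cdot(\lambda_{\al_1}\ot\dots\ot\lambda_{\al_n})(v(b,\rho)).
\end{equation}
Here $N_L$ is a product of powers of $\lambda_1(\theta_1^{\pm1})$, determined by the linking matrix of $L$. It does not depend on $\rho$.

\subsection{Vanishing}

\begin{theorem}\label{t:vanish}
The invariant $\tau_H(M,\rho)$ vanishes unless $\rho(\Gamma)\subset\pi_H$.
\end{theorem}

The proof uses two lemmas.

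\begin{lemma}\label{l:commutator}
If $\al\notin\pi_H$, then $\lambda_\al$ vanishes on the center of $H_\al$.
\end{lemma}
\begin{proof}
We may assume $H_\al\ne0$. The grouplike element $G_1$ has a finite order $N$. Then $\Delta_{\al,1}(G_\al^N)=G_\al^N\ot1$, so $G_\al^N$ is a non-zero scalar by Lemma~\ref{l:galois}(a). Hence $G_\al^{-1}=\sum a_je_j$, where $a_j\in\kk$ and the $e_j$ are orthogonal primitive idempotents.

Each $e_j$ has rank $1$ on one simple module and rank $0$ on the others. Two idempotents belonging to the same simple module $V$ are conjugate, and so are congruent modulo $[H_\al,H_\al]$. The sum of the coefficients of all idempotents belonging to $V$ is $\Tr_V(G_\al^{-1})=\dim_qV=0$. Therefore $G_\al^{-1}\in[H_\al,H_\al]$. If $z$ is central, then $G_\al^{-1}z\in[H_\al,H_\al]$ too, and $\lambda_\al(z)=\lambda_\al(G_\al\,G_\al^{-1}z)=0$.
\end{proof}

\begin{lemma}\label{l:partial}
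Let $j:H_\be\to B$ be an algebra map, and let $v\in H_\al\ot B$ commute with the image of $(\id\ot j)\Delta_{\al,\be}$. Then $z=(\lambda_\al\ot\id)(v)$ commutes with $j(H_\be)$.
\end{lemma}
\begin{proof}
Write $v=v'\ot v''$ and let $h\in H_\be$. Using the antipode axiom, the hypothesis, and \eqref{e:integral} in turn, we get
\begin{align*}
j(h)z&=\lambda_\al\bigl(S(h_{(1,\ali)})h_{(2,\al)}v'\bigr)\,j(h_{(3,\be)})v''\\
&=\lambda_\al\bigl(S(h_{(1,\ali)})v'h_{(2,\al)}\bigr)\,v''j(h_{(3,\be)})\\
&=\lambda_\al\bigl(S\bigl(h_{(1,\ali)}S(h_{(2,\al)})\bigr)v'\bigr)\,v''j(h_{(3,\be)})=z\,j(h).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vanish}]
Suppose that $\rho(\Gamma)\not\subset\pi_H$. Then some $\al_i$ is not in $\pi_H$. Conjugating $b$ does not change $L$, and it allows us to move any component to the last position. Since $\pi_H$ is normal, we may thus assume that $\al_n\notin\pi_H$.

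The element $v(b,\rho)$ commutes with the image of the iterated coproduct of $H_{\al_1\cdots\al_n}$. Applying Lemma~\ref{l:partial} $n-1$ times, we see that
$$(\lambda_{\al_1}\ot\dots\ot\lambda_{\al_{n-1}}\ot\id)(v(b,\rho))$$
is central in $H_{\al_n}$. We conclude by Lemma~\ref{l:commutator} and \eqref{e:tau}.
\end{proof}

\subsection{Homotopy invariance}
From now on, $E$ is the group of characters of $H$ of quantum dimension $1$. The group $\pi$ acts on it by ${}^\be\chi=\chi\varphi_\bei$.

\begin{lemma}\label{l:hencrossed}
The map $\partial:E\to\pi_H$ is a homotopy finite crossed module. For $\chi\in E$ of degree $a$, the map $c_{\chi,\chi}$ is multiplication by $\chi(\theta_a)$.
\end{lemma}
\begin{proof}
The first axiom is clear. The isomorphism $c_{\chi,\chi'}$ of one-dimensional modules shows that $\chi\chi'=({}^{\partial\chi}\chi')\chi$, which is the second axiom. Since $E$ has index at most $2$ in $\Ch(H)$, the finiteness follows from Theorem~\ref{t:finite}. Finally $\chi S^2=\chi$, because $S^2$ is inner. So \eqref{e:drinfeld} and $\chi(G_a)=1$ give $(\chi\ot\chi)(R_{a,a})=\chi(u_a^{-1})=\chi(\theta_a)$.
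\end{proof}

\begin{theorem}\label{t:homotopy}
If $\rho,\rho':\Gamma\to\pi_H$ are $\partial$-homotopic, then $\tau_H(M,\rho)=\tau_H(M,\rho')$.
\end{theorem}

We compare the two categories of modules by tensoring with characters. Fix $\chi$ as in \eqref{e:homotopy}. A \emph{module with label $\ga\in\Gamma$} is an $H_{\rho(\ga)}$-module together with the element $\ga$. Let $V$ and $W$ have labels $\ga$ and $\de$. We give $V\ot W$ the label $\ga\de$, and we write ${}^\ga W$ for ${}^{\rho(\ga)}W$ with the label $\ga\de\ga^{-1}$. Put
$$FV=\chi_\ga\ot V.$$
This is an $H_{\rho'(\ga)}$-module with the same underlying space as $V$. By \eqref{e:homotopy}, we have natural isomorphisms
$$J_{V,W}=\id_{\chi_\ga}\ot c_{V,\chi_\de}\ot\id_W:\ FV\ot FW\to F(V\ot W).$$
By \eqref{e:hex} they are associative:
$$J_{U\ot V,W}(J_{U,V}\ot\id)=J_{U,V\ot W}(\id\ot J_{V,W}).$$

Next, \eqref{e:homotopy} gives $\chi_{\ga\de\ga^{-1}}\,({}^{\rho(\ga\de\ga^{-1})}\chi_\ga)=\chi_{\ga\de}=\chi_\ga\,({}^{\rho(\ga)}\chi_\de)$. We may therefore define an isomorphism $\kappa_{\ga,W}:F({}^\ga W)\to{}^{\rho'(\ga)}FW$ by letting $\kappa_{\ga,W}\ot\id_{\chi_\ga}$ be the composite
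$$F({}^\ga W)\ot\chi_\ga\xrightarrow{\ \id\ot c_{{}^\ga W,\chi_\ga}\ }\chi_\ga\ot{}^{\rho(\ga)}FW\xrightarrow{\ c\ }{}^{\rho'(\ga)}FW\ot\chi_\ga.$$
Finally, put $\tilde c_{V,W}=J_{{}^\ga W,V}^{-1}\,F(c_{V,W})\,J_{V,W}$.

\begin{lemma}\label{l:kappa}
Let $V$ and $W$ be labelled modules, and let $\ga$ be the label of $V$. Then
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}
\item $c_{FV,FW}=(\kappa_{\ga,W}\ot\id_{FV})\,\tilde c_{V,W}$;
\item $\kappa_{1,W}=\id$, and $\kappa_{\eta\ga,W}=({}^{\rho'(\eta)}\kappa_{\ga,W})\,\kappa_{\eta,{}^\ga W}$ for all $\eta\in\Gamma$;
\item $\theta_{FV}=\kappa_{\ga,V}\,F(\theta_V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand $c_{\chi_\ga\ot V,\chi_\de\ot W}$ by \eqref{e:hex}. This gives
$$c_{FV,FW}=(c_{\chi_\ga,{}^{\rho(\ga)}FW}\ot\id_V)\,F(c_{V,W})\,J_{V,W}.$$
By the definition of $\kappa$, the leftmost factor is $(\kappa_{\ga,W}\ot\id_{FV})J_{{}^\ga W,V}^{-1}$. This proves Part (a).

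In Part (b), the first equality holds because $\chi_1=\epsilon$. For the second, take non-zero modules $U$ and $V$ with labels $\eta$ and $\ga$. Since $J$ is natural and associative, \eqref{e:hex} gives
$$\tilde c_{U\ot V,W}(J_{U,V}\ot\id)=(\id\ot J_{U,V})(\tilde c_{U,{}^\ga W}\ot\id)(\id\ot\tilde c_{V,W}).$$
On the other hand, by the naturality of $c$ and \eqref{e:hex},
$$c_{F(U\ot V),FW}(J_{U,V}\ot\id)=(\id\ot J_{U,V})(c_{FU,{}^{\rho'(\ga)}FW}\ot\id)(\id\ot c_{FV,FW}).$$
On the right-hand side, substitute Part (a) for $c_{FV,FW}$, move $\kappa_{\ga,W}$ through the other braiding by naturality, and use Part (a) again. The result is
$$\bigl(({}^{\rho'(\eta)}\kappa_{\ga,W})\,\kappa_{\eta,{}^\ga W}\ot\id\bigr)\,\tilde c_{U\ot V,W}\,(J_{U,V}\ot\id).$$
By Part (a), the left-hand side is $(\kappa_{\eta\ga,W}\ot\id)\,\tilde c_{U\ot V,W}\,(J_{U,V}\ot\id)$. Part (b) follows.

For Part (c), write $\chi=\chi_\ga$, $a=\partial\chi$ and $\al=\rho(\ga)$. Note that ${}^a\chi=\chi$. We regard all the maps below as linear endomorphisms of $V$. By the naturality of $c$, first with respect to $\theta_V$ and then with respect to $c_{V,\chi}$,
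$$\kappa_{\ga,V}F(\theta_V)=\theta_V\;c_{\chi,{}^\al\chi\ot V}\;c_{V,\chi}=\theta_V\;c_{{}^aV,\chi}\;c_{\chi,V\ot\chi}.$$
By \eqref{e:hex} and Lemma~\ref{l:hencrossed}, $c_{\chi,V\ot\chi}=\chi(\theta_a)\,c_{\chi,V}$. So the last expression is $\theta_{\chi\ot V}$, by \eqref{e:twist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:homotopy}]
Let $w$ be any word in crossings and twists on $n$ strands, and let $V_1,\dots,V_n$ be labelled modules. Suppose that the strand which ends in position $j$ starts in position $s(j)$. Let $l_j\in\Gamma$ be the product accumulated along it, as in \S\ref{ss:braid}. We claim that
\begin{equation}\label{e:compare}
w_{\rho'}(FV_1,\dots,FV_n)=\Bigl(\bigotimes_{j}\kappa_{l_j,V_{s(j)}}\Bigr)\,J^{-1}\,F\bigl(w_\rho(V_1,\dots,V_n)\bigr)\,J,
\end{equation}
where $J$ denotes the iterated isomorphisms at the source and at the target.

For a positive crossing or twist, this is Lemma~\ref{l:kappa}(a) or (c), together with the associativity of $J$. If \eqref{e:compare} holds for two words, then it holds for their product. Indeed, the maps $\kappa$ produced by the first word pass through the second by naturality, and they combine with the maps $\kappa$ of the second by Lemma~\ref{l:kappa}(b). If $w$ is the inverse of a generator, the same computation shows that the right-hand side of \eqref{e:compare}, followed by the operator of that generator, is the identity. This proves the claim.

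Now take $w=b$, and let $V_i$ be the regular $H_{\al_i}$-module with the label $x_i$. By \eqref{e:long}, all the maps $\kappa$ in \eqref{e:compare} are identities. The algebra $H_{\rho'(x_i)}$ acts on $FV_i$ through
$$\psi_i=(\chi_{x_i}\ot\id)\Delta:\ H_{\rho'(x_i)}\to H_{\al_i}.$$
Bracketing from the right, we see that $J$ is the action of $r_1\ot\dots\ot r_n$, where
$$r_i=(\id\ot\xi_i)(R_{\al_i,\partial\xi_i}),\qquad \xi_i=\chi_{x_{i+1}\cdots x_n}.$$
Thus \eqref{e:compare} says that
\begin{equation}\label{e:conj}
(\psi_1\ot\dots\ot\psi_n)(v(b,\rho'))=(r_1\ot\dots\ot r_n)^{-1}\,v(b,\rho)\,(r_1\ot\dots\ot r_n).
\end{equation}

Since $\chi_{x_i}$ takes the value $1$ on $G$, the second identity of \eqref{e:integral} gives $\lambda_{\al_i}\psi_i=\lambda_{\rho'(x_i)}$. Since $\xi_iS^2=\xi_i$, the last identity of \eqref{e:drinfeld} gives $S^2(r_i)=r_i$. So $\lambda_{\al_i}(r_i^{-1}xr_i)=\lambda_{\al_i}(x)$ for all $x$, by the first identity of \eqref{e:integral}. Applying $\lambda_{\al_1}\ot\dots\ot\lambda_{\al_n}$ to \eqref{e:conj} and using \eqref{e:tau}, we obtain $\tau_H(M,\rho')=\tau_H(M,\rho)$.
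\end{proof}

Theorems~\ref{t:kup}, \ref{t:vanish} and \ref{t:homotopy}, with Lemmas~\ref{l:kupcrossed} and \ref{l:hencrossed}, prove the Main Theorem.

\section{Consequences for flat bundles}\label{s:app}

As before, $I_H$ stands for $\tau_H$ or $K_H$, and $\partial:E\to\pi_H$ is the corresponding crossed module.

\begin{corollary}
If $M$ has Heegaard genus $g$, then $\rho\mapsto I_H(M,\rho)$ takes at most $(|\ker\partial|\,|\coker\partial|)^g$ non-zero values on $\Hom(\pi_1(M),\pi)$.
\end{corollary}
\begin{proof}
The group $\pi_1(M)$ has a presentation with $g$ generators and $g$ relations. Apply the Main Theorem and Lemma~\ref{l:count}.
\end{proof}

The next corollary concerns crossings which act faithfully by outer automorphisms.

\begin{corollary}
Let $H$ be as in Section~\ref{s:hen}. Suppose that, for every $\al\neq1$, the algebra automorphism $\varphi_\al$ of $H_1$ is not inner. Then $\pi_H$ is a finite normal subgroup of $\pi$. In particular $\tau_H(M,\rho)=0$ whenever $\rho$ has infinite image.
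\end{corollary}
\begin{proof}
Let $\chi$ be a character of degree $\al$. For $H_1$-modules $V$, the maps $c_{\chi,V}c_{V,\chi}:V\ot\chi\to{}^\al V\ot\chi$ give a natural isomorphism $V\cong{}^\al V$. So $\varphi_\al$ is inner on $H_1$, and $\al=1$. Hence $\partial\Ch(H)$ is trivial, and $\pi_H$ is finite by Theorem~\ref{t:finite}.
\end{proof}

In the following statement the group is regarded as discrete. No continuity of $H_\al$ in $\al$ is assumed.

\begin{corollary}
Let $\pi$ be a connected complex Lie group with simple Lie algebra, and suppose that $H_\al\ne0$ for all $\al\in\pi$. Then one of the following holds:
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}
\item $I_H(M,\rho)=0$ whenever the image of $\rho$ is not central in $\pi$;
\item for each $M$, the scalar $I_H(M,\rho)$ depends only on the isomorphism class of the topological principal $\pi$-bundle underlying $\rho$.
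\end{enumerate}
For $K_H$, Case {\rm (b)} always holds. If $\pi$ is simply connected, Case {\rm (b)} means that $I_H(M,\rho)$ does not depend on $\rho$.
\end{corollary}
\begin{proof}
The subgroup $\pi_H$ is normal, and it is all of $\pi$ for $K_H$. A proper normal subgroup of the abstract group $\pi$ is central, and this gives Case (a). Suppose that $\pi_H=\pi$. Since $\pi$ has no non-trivial finite quotient, $\partial:E\to\pi$ is onto. So it is a central extension with finite kernel.

Let $p:\tilde\pi\to\pi$ be the universal covering, and let $A$ be its kernel. The abstract group $\tilde\pi$ is perfect. Its Schur multiplier is generated by Steinberg symbols, which are bimultiplicative because every complex number is a square \cite{Ste,Ma}. So the multiplier is divisible, and every central extension of $\tilde\pi$ by a finite group splits. We get a homomorphism $s:\tilde\pi\to E$ with $\partial s=p$. By the second axiom of a crossed module, ${}^{p(x)}s(y)=s(xyx^{-1})$.

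Let $\rho$ and $\rho'$ have isomorphic topological bundles. The obstructions to lifting these bundles to $\tilde\pi$ agree in $H^2(M;A)$. The map $H^2(\Gamma;A)\to H^2(M;A)$ is injective, where $\Gamma=\pi_1(M)$. So the central extensions of $\Gamma$ by $A$ obtained by pulling back $p$ along $\rho$ and $\rho'$ are equivalent. An equivalence has the form $(\ga,x)\mapsto(\ga,z_\ga x)$, where $x$ is any lift of $\rho(\ga)$ and $z_\ga\in\tilde\pi$ does not depend on $x$. Then $\rho'(\ga)=p(z_\ga)\rho(\ga)$ and $z_{\ga\de}=z_\ga\,xz_\de x^{-1}$. Hence $\chi_\ga=s(z_\ga)$ satisfies \eqref{e:homotopy}, and $I_H(M,\rho)=I_H(M,\rho')$. If $A$ is trivial, this argument applies to any $\rho$ and $\rho'$.
\end{proof}

Our last example shows that the second homotopy group in the Main Theorem cannot be dispensed with.

\begin{example}\label{ex:lifts}
Let $p:\mathrm{SL}_2(\CC)\to\pi=\mathrm{PSL}_2(\CC)$ be the projection. Let $H_\al$ be the algebra of $\kk$-valued functions on $p^{-1}(\al)$, with the coproduct dual to the group law. This Hopf $\pi$-coalgebra is involutory, and $\pi_H=\pi$. As for the analogous finite groups in \cite{Vi3}, the contraction which defines $K_H(M,\rho)$ counts the lifts of $\rho$ to $\mathrm{SL}_2(\CC)$. For $M=\mathbb{RP}^3$, this number is $2$ if $\rho$ is trivial and $0$ otherwise. Since $\pi$ has no non-trivial finite quotient, $K_H$ does not factor through a finite quotient of $\pi_H$.
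\end{example}

\end{document}
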